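\documentclass[aps,prd,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal bounds on $\gamma$ from time-dependent rates in
$B \rightarrow \pi\pi$, $B \rightarrow \rho\rho$ and
$B \rightarrow \psi K_S$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive two-sided bounds on $\gamma$ from the decays
$B \rightarrow \pi\pi$ or $B \rightarrow \rho\rho$, together with the
mixing phase measured in $B \rightarrow \psi K_S$.
Unlike the Buchalla-Safir and Botella-Silva bounds, they involve no
assumption about the strong phase of the penguin amplitude.
Unlike the Gronau-London analysis, they do not require each mode to be
described by a single amplitude.
They follow from a triangle inequality imposed at every decay time, which
we prove to exhaust the consequences of isospin for rates summed over
arbitrary sets of even-isospin final states.
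One half of this inequality survives $I=1$, CP-odd and other
non-interfering contributions of any size to the neutral $B$ decays, and
is again optimal.
Its only hadronic input is a lower limit on the CP-even $I=2$ fraction of
the charged $B$ decay rate.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

In the Standard Model, a single phase governs CP violation in all weak
decays of quarks.
The angle $\gamma$ found in charmless $B$ decays must therefore agree with
the one found in $B \rightarrow DK$.
A disagreement would signal new physics only if no hadronic effect could
explain it.
This is the reason for seeking bounds on $\gamma$ which rest on as little
hadronic information as possible.

Buchalla and Safir \cite{BS} obtained a lower bound on $\gamma$ from the CP
asymmetries in $B \rightarrow \pi^+\pi^-$ and $B \rightarrow \psi K_S$,
assuming that the strong phase $\delta$ between the penguin and tree
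amplitudes has a positive cosine.
Botella and Silva \cite{BoSi} included direct CP violation and new physics
in $B - \overline{B}$ mixing, and showed how discrete ambiguities can spoil
the bound.
Lavoura \cite{Lav} tightened it by restricting $\delta$ further, and
Gronau, Lunghi and Wyler \cite{GLW} used similar reasoning for $\rho\rho$
and $\rho\pi$.
All these bounds depend on the assumption about $\delta$.
One may replace it by U-spin symmetry, at the price of an assumption about
the breaking of that symmetry \cite{Uspin}.

The cleanest alternative is isospin.
It underlies the construction of Gronau and London (GL) \cite{GL,PLD} and
the bounds of Refs.~\cite{GQ,Charles}, whose optimal form was found by
Gronau, London, Sinha and Sinha (GLSS) \cite{GLSS}.
The last missing $\pi\pi$ observable, the mixing-induced asymmetry in
$B \rightarrow \pi^0\pi^0$, has now been measured by Belle~II \cite{S00}.

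The isospin results were derived for one amplitude per mode.
However, the leading constraint has so far come from
$B \rightarrow \rho\rho$ \cite{CDDN,BelleIIrho}, where the measured rates
are integrals over two dipion masses.
Falk, Ligeti, Nir and Quinn \cite{FLNQ} pointed out that the amplitudes
depend on those masses, and that an $I=1$ component, which violates the GL
relations, is then allowed in both $\rho^+\rho^-$ and $\rho^+\rho^0$.
The remedies proposed are to parametrize the mass dependence
\cite{FLNQ,GZ}, to add an amplitude of assumed size to the isospin
triangles \cite{CKMfitter,CDDN}, or to use narrow mass bands, for which
Gronau and Rosner \cite{GR} envisage fifty times the BaBar and Belle data
samples.

In this article we find the exact range of $\gamma$ allowed by the summed
rates when the kinematic dependence of the amplitudes is left completely
free.
We do so first without $I=1$ amplitudes, and then with arbitrary additional
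contributions to the neutral $B$ decays.
To our knowledge, neither problem has been solved before.
For $\pi\pi$, our bounds are two-sided and can exceed the Botella-Silva
bound with no assumption about $\delta$.
They cannot be tighter than a complete GL fit, which is legitimate in that
channel.
Their advantage over the GL and GLSS results is that they remain valid when
the hypotheses of those results fail.

In section~\ref{sec:obs} we define the observables and the hadronic
amplitudes.
Section~\ref{sec:master} contains the two relations from which the bounds
of section~\ref{sec:bounds} are obtained.
We conclude in section~\ref{sec:conclusions}.
Two lemmas, needed to show that the bounds are optimal, are proved in the
appendix.

\section{\label{sec:obs}Measured rates versus hadronic amplitudes}

We write $q/p = e^{-2i\tilde\beta}$, where $\tilde\beta$ is measured in
$B \rightarrow \psi K_S$ and may include new physics in the mixing, and we
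define
\begin{equation}
\alpha = \pi - \tilde\beta - \gamma .
\label{eq:alpha}
\end{equation}
A bound on $\alpha$ is thus a bound on $\gamma$.
We take $\sin\gamma \neq 0$ and neglect the width difference of the neutral
$B$ mesons.
We also neglect isospin breaking and electroweak penguins.
(The dominant electroweak penguins shift the weak phase of all $I=2$
amplitudes by one calculable angle of about $1.5^\circ$ \cite{GPY}, which
may be absorbed into $\alpha$ in the bounds on $\sin 2\alpha$ below.)

Let $x$ label the configurations of the two final mesons.
For $\pi\pi$ there is only one.
For $\rho\rho$, $x$ stands for the transversity and the two masses, and
$\sum_x$ includes an integral over a mass window symmetric in the two
mesons.
Each even-isospin configuration has a CP parity $\eta_x = \pm 1$, and its
most general amplitudes are \cite{GL,FLNQ}
\begin{align}
A_{+-}/\sqrt{2} &= T e^{i\gamma} + P, &
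\bar A_{+-}/\sqrt{2} &= \eta_x \left( T e^{-i\gamma} + P \right),
\nonumber\\
A_{00} &= (T_2 - T) e^{i\gamma} - P, &
\bar A_{00} &= \eta_x \left[ (T_2 - T) e^{-i\gamma} - P \right],
\nonumber\\
A_{+0} &= T_2\, e^{i\gamma}, &
\bar A_{-0} &= \eta_x\, T_2\, e^{-i\gamma}.
\label{eq:amps}
\end{align}
Here $T$, $P$ and $T_2$ are \textit{arbitrary} complex functions of $x$.
The $I=1$ amplitudes will be added in section~\ref{subsec:rem}.

In terms of the CP-averaged branching ratios, summed over $x$, we define
\begin{equation}
U = \tfrac12\, {\cal B}_{+-}, \qquad
V = {\cal B}_{00}, \qquad
W = \frac{\tau_{B^0}}{\tau_{B^+}}\, {\cal B}_{+0} = \sum_x |T_2|^2,
\qquad
\eta = \frac{1}{W} \sum_x \eta_x |T_2|^2 .
\end{equation}
The quantity $\eta$ is measured in the angular distribution of the charged
$B$ decay.
It equals unity for $\pi\pi$ and for longitudinal $\rho\rho$.
With $\chi = \Delta m_B\, t$, and with the exponential decay factor
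removed, the rates for an initial $B^0$ to decay into the $+-$ and $00$
modes are $2F$ and $G$, where
\begin{align}
F(\chi) &= U \left( 1 + C \cos\chi - S \sin\chi \right),
\nonumber\\
G(\chi) &= V \left( 1 + C_{00} \cos\chi - S_{00} \sin\chi \right).
\label{eq:FG}
\end{align}
Those for an initial $\overline{B}{}^0$ follow from
$\chi \rightarrow \chi + \pi$.
We will call any non-negative function of the form
$k_0 + k_1 \cos\chi + k_2 \sin\chi$ a \textit{rate function}.
Equivalently, it is a non-negative quadratic form evaluated on the unit
vector $(\cos\frac{\chi}{2}, \sin\frac{\chi}{2})$.

For later comparison, we recall the bound of Ref.~\cite{BoSi}.
If there is a single CP-even configuration, $P/T = r e^{i\delta}$ with
$\cos\delta \geq 0$, and $0 < \gamma < \pi$, then
\begin{equation}
\cot\gamma \leq
- \frac{S \cos 2\tilde\beta \pm \sqrt{1 - C^2 - S^2}\, \sin 2\tilde\beta}
{1 + S \sin 2\tilde\beta \mp \sqrt{1 - C^2 - S^2}\, \cos 2\tilde\beta}
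\label{eq:BoSi}
\end{equation}
for one of the two choices of sign.
The square root reconstructs an unmeasured interference term from $C$ and
$S$.
This step, which is also made in the GL analysis, is not available for a
sum over configurations.

\section{\label{sec:master}Two master relations}

We regard complex functions of $x$ as vectors in a \textit{real} Euclidean
space, with scalar product $u \cdot v = \textrm{Re} \sum_x u^\ast v$.
Let
\begin{equation}
a_1 = \frac{A_{+-}}{\sqrt2}, \quad
a_2 = i\, \frac{q}{p}\, \frac{\bar A_{+-}}{\sqrt2}, \qquad
b_1 = A_{00}, \quad
b_2 = i\, \frac{q}{p}\, \bar A_{00}, \qquad
c_k = a_k + b_k .
\label{eq:vectors}
\end{equation}
We write $a(\chi) = a_1 \cos\frac{\chi}{2} + a_2 \sin\frac{\chi}{2}$, and
similarly for $b(\chi)$ and $c(\chi)$.
The first two are the decay amplitudes of the time-evolved $B^0$, so that
$|a(\chi)|^2 = F(\chi)$ and $|b(\chi)|^2 = G(\chi)$.

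The penguin cancels in their sum.
From Eqs.~(\ref{eq:alpha}) and (\ref{eq:amps}), $c_1 = T_2 e^{i\gamma}$ and
$c_2 = i \eta_x e^{2i\alpha} c_1$.
Therefore $|c_1|^2 = |c_2|^2 = W$,
$c_1 \cdot c_2 = -\eta W \sin 2\alpha$, and
\begin{equation}
|c(\chi)|^2 = H(\chi) \equiv W (1 - \sigma \sin\chi),
\qquad \sigma = \eta \sin 2\alpha .
\label{eq:H}
\end{equation}
Since $a(\chi) + b(\chi) = c(\chi)$, we obtain the first relation:
\begin{equation}
\left| \sqrt{F(\chi)} - \sqrt{G(\chi)} \right|
\;\leq\; \sqrt{H(\chi)} \;\leq\;
\sqrt{F(\chi)} + \sqrt{G(\chi)}
\qquad \textrm{for all } \chi .
\label{eq:triangle}
\end{equation}
At $\chi = 0$ and $\chi = \pi$, this is the familiar requirement that the
two GL triangles close, and it says nothing about the weak phase.
At any other $\chi$ it bounds $\sigma$ directly in terms of measured rates.

Eq.~(\ref{eq:triangle}) is blind to the sign of $\cos 2\alpha$.
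The second relation supplies that sign.
Take $\eta_x = 1$ for all $x$.
Then $a(\chi) = T g_T + P g_P$ and $c(\chi) = T_2\, g_T$, with
\begin{equation}
g_T = e^{i\gamma} \cos\tfrac{\chi}{2}
+ i e^{-i(2\tilde\beta + \gamma)} \sin\tfrac{\chi}{2},
\qquad
g_P = \cos\tfrac{\chi}{2} + i e^{-2i\tilde\beta} \sin\tfrac{\chi}{2}.
\end{equation}
These functions satisfy $|g_T|^2 = 1 - \sin 2\alpha \sin\chi$ and
\begin{align}
g_T^\ast g_P
&= \cos\gamma - i \sin\gamma \cos\chi
+ \sin(2\tilde\beta + \gamma) \sin\chi
\nonumber\\
&= |g_T|^2 \cos\gamma
- \sin\gamma \left( i \cos\chi + \cos 2\alpha \sin\chi \right).
\end{align}
Let $Z = \sum_x T_2^\ast P$.
The difference $F - G = 2\, a \cdot c - |c|^2$ is then a constant multiple
of $|g_T|^2$, plus
$2 \sin\gamma\, (\textrm{Im} Z \cos\chi
- \textrm{Re} Z \cos 2\alpha \sin\chi)$.
Averaging over $\chi$ shows that the constant is $U - V$.
The coefficient of $\sin\chi$ now gives
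\begin{equation}
U S - V S_{00} - (U - V) \sin 2\alpha
= 2 \sin\gamma\, \cos 2\alpha\; \textrm{Re} Z .
\label{eq:linear}
\end{equation}
This holds exactly, for a penguin of any size.

\section{\label{sec:bounds}Bounds on $\gamma$}

\subsection{\label{subsec:interval}Bounds on $\sin 2\alpha$}

Define the measured functions $N_\pm(\chi) = (\sqrt{F} \pm \sqrt{G})^2 / W$.
Eq.~(\ref{eq:triangle}) reads $N_- \leq 1 - \sigma \sin\chi \leq N_+$.
By continuity it is enough to impose it where $\sin\chi \neq 0$, so it is
equivalent to
\begin{equation}
\sup_{0 < \chi < \pi}
\frac{\max\{ 1 - N_+(\chi),\ N_-(-\chi) - 1 \}}{\sin\chi}
\;\leq\; \eta \sin 2\alpha \;\leq\;
\inf_{0 < \chi < \pi}
\frac{\min\{ 1 - N_-(\chi),\ N_+(-\chi) - 1 \}}{\sin\chi}.
\label{eq:main1}
\end{equation}
One might expect that the geometry of the four vectors $a_k$ and $b_k$
imposes further restrictions.
It does not.

\medskip\noindent
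\textbf{Result 1.}
\textit{A value of $\gamma$ is compatible with given $F$, $G$, $W$ and
$\eta$, for some set of configurations and some amplitudes of the form
(\ref{eq:amps}), if and only if it satisfies Eq.~(\ref{eq:main1}).
Two configurations suffice to realize any allowed value.}
\medskip

Necessity was shown above.
Conversely, suppose that Eq.~(\ref{eq:triangle}) holds.
Lemma~1 of the appendix provides vectors $a_k, b_k \in \mathbb{R}^4$ with
$|a|^2 = F$, $|b|^2 = G$ and $|a + b|^2 = H$ for all $\chi$.
Take two configurations, with $\eta_x = \pm 1$ and
$|T_2|^2 = W(1 \pm \eta)/2$.
(If $\eta = 1$, then $T_2$ vanishes on the second one, which may also be
taken to be CP even.)
The vectors $c_1 = T_2 e^{i\gamma}$ and $c_2 = i \eta_x e^{2i\alpha} c_1$
lie in $\mathbb{C}^2 = \mathbb{R}^4$, and they have the same lengths and
scalar product as $a_1 + b_1$ and $a_2 + b_2$.
After an orthogonal transformation of the $a_k$ and $b_k$, which leaves $F$
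and $G$ unchanged, we therefore have $a_k + b_k = c_k$.
Finally, since $\sin\gamma \neq 0$, the first line of Eq.~(\ref{eq:amps})
can be solved for $T$ and $P$ at each $x$.
The second line then follows from $b_k = c_k - a_k$, which completes the
proof.

For $\eta \neq 0$, the allowed values of $\sin 2\alpha$ thus form a single
interval.
In translating it into $\gamma$, we take $\cos 2\tilde\beta > 0$, as
favored by experiment \cite{cos2b}, and $0 < \gamma < \pi$.
There remains the ambiguity $\alpha \rightarrow \pi/2 - \alpha$, which by
Result~1 cannot be removed with these data and isospin alone.
For CP-even states, Eq.~(\ref{eq:linear}) removes it given the sign of
$\textrm{Re} Z$.
In particular,
\begin{equation}
\textrm{Re} Z \geq 0
\quad \textrm{and} \quad
U S - V S_{00} < - |U - V|
\qquad \Longrightarrow \qquad
\cos 2\alpha < 0 .
\label{eq:sign}
\end{equation}
The condition $\textrm{Re} Z \geq 0$ is the analogue of
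$\cos\delta \geq 0$, with $T_2$ in place of $T$.
The idea of using such a sign to lift a discrete ambiguity is found in
Ref.~\cite{GQ2}.
Here it only selects one of two ranges of $\gamma$, and plays no part in
fixing their ends.

\subsection{\label{subsec:rem}Bounds in the presence of $I=1$ amplitudes}

We now suppose that only part of each sample is described by
Eq.~(\ref{eq:amps}), and we keep only CP-even configurations in that part.
The rest, which we call the \textit{remainder}, consists of final states
orthogonal to these.
It may have any isospin, CP parity and weak phases.
It adds an arbitrary rate function to $F$, another to $G$, and a
non-negative number to $W$.

The $I=1$ amplitude in $\rho\rho$ is of this kind.
It is antisymmetric in the two masses, so its interference with the
even-isospin amplitudes integrates to zero over a symmetric window
\cite{FLNQ,GR}, at each decay time.
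CP-odd polarizations and non-interfering backgrounds from other decays of
the same $B$ meson are further examples.
Isospin breaking which interferes with Eq.~(\ref{eq:amps}), such as
$\rho - \omega$ mixing, is not.

We make a single assumption: \textit{the remainder accounts for at most a
fraction $f < 1$ of the charged $B$ decay rate.}
Nothing is assumed about its size in the two neutral $B$ decays.
We write $W_f = (1 - f) W$.

\medskip\noindent
\textbf{Result 2.}
\textit{Under this assumption, a value of $\gamma$ is compatible with given
$F$, $G$ and $W$ if and only if}
\begin{equation}
\sup_{0 < \chi < \pi}
\frac{W_f - \left[ \sqrt{F(\chi)} + \sqrt{G(\chi)} \right]^2}
{W_f \sin\chi}
\;\leq\; \sin 2\alpha \;\leq\;
\inf_{0 < \chi < \pi}
\frac{\left[ \sqrt{F(-\chi)} + \sqrt{G(-\chi)} \right]^2 - W_f}
{W_f \sin\chi}.
\label{eq:main2}
\end{equation}

Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) are our principal results.
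To prove the second, we note that it is equivalent to
\begin{equation}
\sqrt{W_f (1 - \sin 2\alpha \sin\chi)}
\;\leq\; \sqrt{F(\chi)} + \sqrt{G(\chi)}
\qquad \textrm{for all } \chi .
\label{eq:half}
\end{equation}
If $a$, $b$ and $c$ refer to the part described by Eq.~(\ref{eq:amps}),
then $|a|^2 \leq F$, $|b|^2 \leq G$ and
$|c|^2 \geq W_f (1 - \sin 2\alpha \sin\chi)$.
Hence Eq.~(\ref{eq:half}) follows from $|c| \leq |a| + |b|$.

Conversely, suppose that Eq.~(\ref{eq:half}) holds.
Take one CP-even configuration with $|T_2|^2 = W_f$, which fixes the
complex numbers $c_1$ and $c_2$.
Lemma~2 of the appendix provides complex numbers $a_k$ and $b_k$ with
$a_k + b_k = c_k$, $|a|^2 \leq F$ and $|b|^2 \leq G$.
They determine $T$ and $P$ as before.
The differences $F - |a|^2$ and $G - |b|^2$ are rate functions, and we
assign them to the remainder, together with $fW$.
This reproduces the data and completes the proof.
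The optimality just shown refers to arbitrary remainders; a model for the
remainder could narrow the range.

Every value of $\chi$ gives a valid bound.
The choice $\chi = \pi/2$ does not involve the direct CP asymmetries:
\begin{equation}
1 - \frac{\left[ \sqrt{U(1 - S)} + \sqrt{V(1 - S_{00})} \right]^2}{W_f}
\;\leq\; \sin 2\alpha \;\leq\;
\frac{\left[ \sqrt{U(1 + S)} + \sqrt{V(1 + S_{00})} \right]^2}{W_f} - 1 .
\label{eq:closed}
\end{equation}
When $C = C_{00} = 0$, this is equivalent to Eq.~(\ref{eq:main2}).
Indeed, each of the three functions under the square roots in
Eq.~(\ref{eq:half}) is then the average of its values at $\pm\pi/2$, with
weights $(1 \pm \sin\chi)/2$.
Minkowski's inequality therefore extends Eq.~(\ref{eq:half}) from these two
points to all $\chi$.

We may also eliminate $S_{00}$.
Eq.~(\ref{eq:closed}) places lower limits on $G(\pi/2)$ and $G(-\pi/2)$,
two non-negative numbers whose sum is $2V$.
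With $[y]_+ = \max(y, 0)$, these limits can be met if and only if
\begin{equation}
\left[ \sqrt{W_f (1 - \sin 2\alpha)} - \sqrt{U (1 - S)} \right]_+^2
+ \left[ \sqrt{W_f (1 + \sin 2\alpha)} - \sqrt{U (1 + S)} \right]_+^2
\;\leq\; 2V .
\label{eq:plus}
\end{equation}
This is the optimal bound when only $S$ and the three branching ratios are
known, since one is then free to take $C = C_{00} = 0$.
Its left-hand side is convex in $\sin 2\alpha$, so the solutions again form
an interval.

Notice that $f$ refers to a decay which needs neither tagging nor a time
measurement.
For longitudinal $\rho^\pm\rho^0$, with total amplitude
${\cal A}(m_1, m_2)$, the $I=2$ fraction is
\begin{equation}
\frac12 + \frac{\textrm{Re} \sum {\cal A}^\ast(m_1, m_2)\, {\cal A}(m_2, m_1)}
{2 \sum |{\cal A}(m_1, m_2)|^2},
\end{equation}
where the sums run over the masses and both charges.
For instance, $f = 1/4$ is justified if interchanging the masses preserves
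the modulus of ${\cal A}$ and changes its phase by at most $60^\circ$.
The dimensional estimate of the $I=1$ fraction in the usual mass window is
about $0.04$ \cite{GR}.

\subsection{\label{subsec:recover}Recovering the GLSS and Gronau-London results}

Let $\varphi = \arcsin(\sin 2\alpha)$.
If the subscripts $+$ in Eq.~(\ref{eq:plus}) are dropped and the squares
are expanded, one finds
\begin{equation}
\cos\frac{\varphi - \arcsin S}{2}
\;\geq\; \frac{U + W_f - V}{2 \sqrt{U W_f}} .
\label{eq:GLSS}
\end{equation}
For $f = 0$, this is the GLSS bound in its form without $C$
\cite{GLSS,FLNQ}.
In the absence of a remainder, it follows from Eq.~(\ref{eq:triangle}) at
$\chi = \pm\pi/2$, and so it holds for any sum over CP-even configurations.
Moreover, the whole effect of arbitrary remainders in the neutral $B$
decays is the replacement of $y^2$ by $[y]_+^2$.
They have no effect at all on a limit at which both brackets are positive.

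Next, consider the six observables of the original GL analysis, that is,
all but $S_{00}$.
We take $\eta = 1$, $|C| < 1$ and no remainder.
The angles $\theta_k \in [0, \pi]$ between $a_k$ and $c_k$ are those of the
GL triangles,
\begin{equation}
\cos\theta_{1,2} =
\frac{U(1 \pm C) + W - V(1 \pm C_{00})}{2 \sqrt{U W (1 \pm C)}} .
\end{equation}
The angle between $c_1$ and $c_2$ is $\Omega = \pi/2 + \varphi$.
The angle between $a_1$ and $a_2$ is
$\Omega_{\rm eff} = \pi/2 + \varphi_{\rm eff}$, where
$\varphi_{\rm eff} = \arcsin(S/\sqrt{1 - C^2})$.
The directions of $a_1$, $c_1$, $c_2$ and $a_2$ thus form a spherical
quadrilateral with sides $\theta_1$, $\Omega$, $\theta_2$ and
$\Omega_{\rm eff}$.
Conversely, any such quadrilateral yields amplitudes reproducing the six
observables, by setting $b_k = c_k - a_k$ and proceeding as in the proof of
Result~1.

The quadrilateral exists if and only if its diagonal $d$, from $a_1$ to
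$c_2$, can satisfy both
\begin{equation}
|\theta_1 - \Omega| \leq d \leq \pi - |\pi - \theta_1 - \Omega|,
\qquad
|\theta_2 - \Omega_{\rm eff}| \leq d
\leq \pi - |\pi - \theta_2 - \Omega_{\rm eff}| .
\end{equation}
We require each lower limit to lie below the other upper limit, and use
$|u| + |v| = \max |u \pm v|$.
The result is
\begin{equation}
|\varphi - \varphi_{\rm eff}| \leq \pi - |\pi - \theta_1 - \theta_2|,
\qquad
|\varphi + \varphi_{\rm eff}| \leq \pi - |\theta_1 - \theta_2| .
\label{eq:GLsum}
\end{equation}
For $\theta_1 + \theta_2 \leq \pi$, the first condition is
$|\varphi - \varphi_{\rm eff}| \leq \theta_1 + \theta_2$.
It should be compared with the four GL values $\pm\theta_1 \pm \theta_2$
for the penguin shift of $2\alpha$.
In a sum over configurations, the two outer values survive as bounds, while
the intermediate shifts become possible, subject only to the second
condition.

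\subsection{\label{subsec:examples}Three simple examples}

The following examples use fixed input values, without errors.
They illustrate the bounds and are not fits.
We take $\sin 2\tilde\beta = 0.71$, so that $\tilde\beta = 22.6^\circ$.

First, the interval can shrink to a point.
For $U = 0.4\,W$, $V = 0.2\,W$, $S = -0.6$, $S_{00} = 0.8$,
$C = C_{00} = 0$ and $f = 0$, Eq.~(\ref{eq:closed}) gives
\begin{equation}
1 - (0.8 + 0.2)^2 \leq \sin 2\alpha \leq (0.4 + 0.6)^2 - 1 .
\end{equation}
Thus $\sin 2\alpha = 0$, despite a large penguin.
To see why, suppose that the data arise from one CP-even configuration with
$\cos 2\alpha \neq 0$, and let $\zeta(\chi) = a(\chi)/c(\chi)$.
If the GL triangles lie on opposite sides of their common base, then
$\textrm{Im}\,\zeta(0)$ and $\textrm{Im}\,\zeta(\pi)$ have opposite signs.
Hence $\zeta$ is real somewhere in $(0, \pi)$ and somewhere in $(-\pi, 0)$.
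If both real values lie in $[0, 1]$, Eq.~(\ref{eq:half}) is saturated at
both points, and the two limits in Eq.~(\ref{eq:main2}) coincide.
In the example, $\zeta = 0.6 - 0.2\, i e^{i\chi}$, and the property
persists under small changes of the amplitudes.
Such data determine $\sin 2\alpha$ even though the analysis never assumes a
single amplitude.

Second, for $\pi\pi$ we take rounded values close to the present
measurements \cite{PDG,S00}:
$(U, V, W) = (2.7,\ 1.5,\ 4.93) \times 10^{-6}$, $S = -0.67$, $C = -0.31$,
$S_{00} = 0.6$ and $C_{00} = -0.2$.
The Botella-Silva bound (\ref{eq:BoSi}) gives $\gamma \geq 46^\circ$,
provided that $\cos\delta \geq 0$.
On the other hand, $N_+(60^\circ) = 1.497$ and $N_+(-60^\circ) = 1.077$.
These two values alone imply $-0.57 \leq \sin 2\alpha \leq 0.09$, that is,
\begin{equation}
50^\circ \leq \gamma \leq 70^\circ
\qquad \textrm{or} \qquad
155^\circ \leq \gamma \leq 175^\circ ,
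\end{equation}
for any $\delta$.
Since $US - VS_{00} = -2.7 \times 10^{-6}$ and
$U - V = 1.2 \times 10^{-6}$, Eq.~(\ref{eq:sign}) removes the second range
if $\textrm{Re} Z \geq 0$.
The error on $S_{00}$, now about $0.8$, must decrease before these limits
become statistically significant.

Third, for longitudinal $\rho\rho$ we take
$(U, V, W) = (13.7,\ 0.68,\ 21.2) \times 10^{-6}$ and $S = -0.14$, again
close to the measured values \cite{PDG}.
For these numbers the GL triangles narrowly fail to close, and
Eq.~(\ref{eq:plus}) has solutions for $f \geq 0.034$.
Table~\ref{table1} shows three cases.
In the first two rows, both brackets are positive at both limits, which are
therefore given by Eq.~(\ref{eq:GLSS}).
For these inputs and $f \leq 0.10$, no $I=1$ amplitude in
$B^0 \rightarrow \rho^+\rho^-$ can widen the range.
In the last row, one bracket vanishes at each limit.

\begin{table}[htb]
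\caption{\label{table1}Ranges allowed by Eq.~(\ref{eq:plus}) in the
$\rho\rho$ example, for arbitrary remainders in the neutral $B$ decays.
The range of $\gamma$ is that with $\cos 2\alpha < 0$.
Experimental errors are not included; they would dominate the first row.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$f$ & $\sin 2\alpha$ & $\gamma$ \\
\hline
$0.04$ & $[-0.21,\ -0.06]$ & $[61^\circ,\ 66^\circ]$ \\
$0.10$ & $[-0.37,\ +0.10]$ & $[56^\circ,\ 70^\circ]$ \\
$0.25$ & $[-0.65,\ +0.33]$ & $[47^\circ,\ 77^\circ]$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:conclusions}Conclusions}

The isospin triangle must close for the time-evolved neutral $B$ meson at
every instant, and the length of its base then depends on $\sin 2\alpha$.
This observation has allowed us to go beyond the known bounds on $\gamma$
in the following respects:
i) we have obtained two-sided bounds which need neither an assumption about
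the penguin phase nor a single amplitude per mode, and proved that they are
optimal;
ii) we have found the optimal bounds when the neutral $B$ decays contain
arbitrary non-interfering contributions, so that the $I=1$ problem in
$B \rightarrow \rho\rho$ reduces to one number, defined in the charged $B$
decay;
iii) we have determined which parts of the GL and GLSS results survive a
sum over final states;
iv) we have given an exact relation through which a sign assumption of the
Buchalla-Safir type selects a single range for $\gamma$.
Since the bounds involve only quantities which are already measured, they
can be included in the existing fits.

\appendix*
\section{Two useful lemmas}

Throughout, $F$, $G$ and $H$ are arbitrary rate functions.
Lemma~1 is a case of Calder\'on's theorem on biquadratic forms \cite{Cal},
and the argument below is that of Finsler's lemma \cite{Fin}.
Lemma~2 is closely related to the description of the ellipsoids contained
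in a sum of two ellipsoids \cite{KV}.
We give complete proofs of both.

\medskip\noindent
\textbf{Lemma 1.}
\textit{If $|\sqrt F - \sqrt G| \leq \sqrt H \leq \sqrt F + \sqrt G$ for
all $\chi$, there are $a_1, a_2, b_1, b_2 \in \mathbb{R}^4$ such that
$|a(\chi)|^2 = F$, $|b(\chi)|^2 = G$ and $|a(\chi) + b(\chi)|^2 = H$.}
\medskip

With $M = (H - F - G)/2$, the hypothesis reads $M^2 \leq FG$.
Let $\hat F$, $\hat G$ and $\hat M$ be the real symmetric $2 \times 2$
matrices of the corresponding quadratic forms.
For $y = (u, v) \in \mathbb{R}^2 \times \mathbb{R}^2$, define
\begin{equation}
Q(y) = u^T \hat F u + 2\, u^T \hat M v + v^T \hat G v,
\qquad
D(y) = u_1 v_2 - u_2 v_1 .
\end{equation}
If $D(y) = 0$, then $u = l w$ and $v = m w$ for some
$w = (\cos\frac{\chi}{2}, \sin\frac{\chi}{2})$, and
$Q(y) = l^2 F + 2 l m M + m^2 G \geq 0$.

Now take any $y$ and $y'$ with $D(y) = 1$ and $D(y') = -1$.
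The equation $D(y + k y') = 0$ has two real roots with product $-1$, say
$k$ and $-1/k$.
Thus $D$ vanishes on both $y + k y'$ and $k y - y'$, and
\begin{equation}
0 \leq Q(y + k y') + Q(k y - y') = (1 + k^2) \left[ Q(y) + Q(y') \right].
\end{equation}
It follows that there is a real number $\kappa$ with
$-Q(y) \leq \kappa \leq Q(y')$ for all such $y$ and $y'$.
By homogeneity, $Q + \kappa D$ is non-negative on all of $\mathbb{R}^4$.
Its matrix is therefore a Gram matrix:
\begin{equation}
Q + \kappa D = |u_1 a_1 + u_2 a_2 + v_1 b_1 + v_2 b_2|^2 .
\end{equation}
Evaluating this at $(w, 0)$, $(0, w)$ and $(w, w)$, where $D = 0$, proves
the lemma.

\medskip\noindent
\textbf{Lemma 2.}
\textit{Let $c_1$ and $c_2$ be complex numbers and $H = |c(\chi)|^2$.
If $\sqrt H \leq \sqrt F + \sqrt G$ for all $\chi$, there are complex
numbers $a_k$ and $b_k$ such that $a_k + b_k = c_k$, $|a(\chi)|^2 \leq F$
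and $|b(\chi)|^2 \leq G$.}
\medskip

Suppose first that $F$ and $G$ are strictly positive.
We will enlarge $H$ until Lemma~1 applies.
The function $K = (\sqrt F + \sqrt G)^2 - H$ is periodic, real analytic and
non-negative.
Let $\mu \geq 0$ be its minimum, attained at $\chi_1$.
Since $K - \mu$ has at least a double zero there, the ratio
$R = (K - \mu)/[1 - \cos(\chi - \chi_1)]$ is also analytic and
non-negative.
Let $\nu \geq 0$ be the minimum of $R$, and define the rate function
\begin{equation}
H' = H + \mu + \nu \left[ 1 - \cos(\chi - \chi_1) \right] \;\geq\; H .
\end{equation}
Then
\begin{equation}
K' \equiv (\sqrt F + \sqrt G)^2 - H'
= (R - \nu) \left[ 1 - \cos(\chi - \chi_1) \right]
\end{equation}
is non-negative and has at least four zeros per period, counted with
multiplicity.

Consider $J = H' - (\sqrt F - \sqrt G)^2 = 4\sqrt{FG} - K'$, which is
positive at $\chi_1$.
The product
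\begin{equation}
K' J = 4 F G - (H' - F - G)^2
\end{equation}
is a trigonometric polynomial of degree at most two.
If it is not identically zero, it has at most four zeros per period, all of
which belong to $K'$; so $J$ never vanishes.
If it is identically zero, then $K'$ vanishes near $\chi_1$, hence
everywhere, and $J = 4\sqrt{FG}$.
In both cases $J > 0$ for all $\chi$.

Since $K' \geq 0$ and $J > 0$, Lemma~1 applies to $F$, $G$ and $H'$, and
gives vectors $a'_k, b'_k \in \mathbb{R}^4$.
Because $H \leq H'$, the assignment $a'_k + b'_k \mapsto c_k$ defines a
real-linear map $L$, from the span of these two vectors into $\mathbb{C}$,
which does not increase lengths.
We extend $L$ by zero on the orthogonal complement.
Then $a_k = L a'_k$ and $b_k = L b'_k$ have the required properties.

For general $F$ and $G$, we apply this result to $F + \epsilon$ and
$G + \epsilon$.
The numbers $a_k$ and $b_k$ remain bounded as $\epsilon \rightarrow 0^+$,
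and the limit of a convergent subsequence proves the lemma.

\end{document}
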